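\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}[1]{\operatorname{\mathbf{P}}\left(#1\right)}
\newcommand{\prcond}[2]{\operatorname{\mathbf{P}}\left(#1\;\middle\vert\;#2\right)}
\newcommand{\E}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\tisol}{T_\mathrm{isol}}
\newcommand{\tdet}{T_\mathrm{det}}
\newcommand{\tnonperc}{T_\mathrm{nonperc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A Short Proof of the Isolation Time Bound\\ for Poisson Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start independent Brownian motions from the points of a Poisson process in $\R^d$, and wait until
a given ball is empty. Peres, Sousi and Stauffer proved that the probability of waiting longer than
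$t$ is at most $\exp(-ct/\Psi_d(t))$, where $\Psi_d(t)$ is $\sqrt t$, $\log t$ or $1$ according as
$d=1$, $d=2$ or $d\geq3$. We give a short proof, which observes the ball at finitely many times and
needs only the Poisson generating function and a geometric series. A separate argument gains a
factor $\log\Psi_d(t)$ in the exponent when $d=1,2$, and so answers a question of theirs in the
negative in these dimensions.
\newline
MSC 2020 \emph{subject classifications.} Primary 60G55; Secondary 60J65.
\end{abstract}

\section{Introduction}

Fix $\lambda,r>0$ and $d\geq1$. Place \emph{nodes} at the points $\{X_i\}$ of a Poisson process of
intensity $\lambda$ in $\R^d$, and let node $i$ follow the path $s\mapsto X_i+\xi_i(s)$. Here the
$\xi_i$ are standard Brownian motions, independent of each other and of the starting points.
Write $B$ for the ball of radius $r$ around the origin. A node \emph{detects} the origin whenever
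it lies in $B$, and the \emph{isolation time} is
\[
   \tisol=\inf\{s\geq0\colon X_i+\xi_i(s)\notin B\text{ for all }i\}.
\]
Constants may depend on $d$, $\lambda$ and $r$, but never on $t$.

Peres, Sousi and Stauffer~\cite{PSS} bounded the tail of $\tisol$ in terms of the function
\[
   \Psi_d(t)=\begin{cases}
      \sqrt t, & d=1,\\
      \log t, & d=2,\\
      1, & d\geq3.
   \end{cases}
\]
The purpose of this note is to give a short proof of their main result~\cite[Theorem~1.1]{PSS},
which we state with an explicit range of $t$. The proof is contained in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
   For every $d\geq1$ and $\lambda,r>0$, there is a constant $c>0$ such that
   \[
      \pr{\tisol>t}\leq\exp\left(-c\frac{t}{\Psi_d(t)}\right)\qquad\text{for all }t\geq e.
   \]
\end{theorem}

The proof in~\cite{PSS} splits the nodes into many sparse Poisson processes and controls, one
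process after another, how much of the remaining time is covered. Each round relies on the
asymptotic volume of the Wiener sausage, on exponential tails for the occupation time of a
conditioned Brownian motion, and on a Chernoff bound that is uniform in $t$. The proof below replaces
all of this by one conditioning and an exact Poisson computation. About Brownian motion it uses only the
Markov property at fixed times and the maximum of the Gaussian density.

For $d\geq3$, Theorem~\ref{thm:upper} matches the lower bound $e^{-Ct}$ noted in~\cite{PSS}. For
$d=1,2$ it turns out not to be sharp. This is the content of the next theorem, whose proof in
Section~\ref{sec:improved} is not needed for Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:improved}
   For $d\in\{1,2\}$ and $\lambda,r>0$, there are constants $c,t_0>0$ such that
   \[
      \pr{\tisol>t}\leq\exp\left(-c\frac{t\log\Psi_d(t)}{\Psi_d(t)}\right)\qquad\text{for all }t\geq t_0.
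   \]
\end{theorem}

No result of~\cite{PSS} is used in either proof. We do not reprove the lower bounds of that paper,
or its theorem that a target best avoids isolation by not moving. Section~\ref{sec:questions}
credits the earlier ideas on which we draw and describes what remains open.

\section{Proof of the upper bound}\label{sec:upper}

The idea is as follows. We inspect $B$ at $n\approx t/h$ times spaced $h$ apart. If no node were
seen twice, the inspections would be independent, and the probability of finding $B$ occupied every
time would be $p^n$ for a constant $p<1$. Each sighting of a node that is seen more than once
can remove at most one factor $p$. When $h$ is a large multiple of $\Psi_d(t)$, such sightings are
too rare to cancel the exponential decay.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:upper}}]
Let $v$ be the volume of $B$, and put $a=\lambda v$ and $p=1-e^{-a}$. Let $t\geq e$, and let
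$h\geq1$ be a spacing to be chosen. Set
\[
   n=\lfloor t/h\rfloor+1,\qquad I=\{0,1,\ldots,n-1\},\qquad \varepsilon=\frac{3v\Psi_d(t)}{h}.
\]
The \emph{pattern} of a node is the set of $j\in I$ for which it detects the origin at time $jh$.
For nonempty $S\subseteq I$, let $N_S$ be the number of nodes whose pattern is exactly $S$. The
pattern is an independent mark attached to each starting point. Hence, by the marking theorem for
Poisson processes (see~\cite[Chapter~5]{LP}), the $N_S$ are independent Poisson random variables.
Their means $\mu_S$ are at most
\[
   m_S=\lambda\int_{\R^d}\pr{x+\xi(jh)\in B\text{ for all }j\in S}\,dx,
\]
the expected number of nodes whose pattern contains $S$. Here $\xi$ is a standard Brownian motion.
Fubini's theorem gives $m_{\{j\}}=a$, and so $\pr{N_{\{j\}}\geq1}\leq p$ for every $j$.
For larger sets we use the following estimate, which is verified right after this proof.

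\begin{lemma}\label{lem:patterns}
   For all $t\geq e$, $h\geq1$ and integers $k\geq0$,
   \[
      \sum_{S\subseteq I\colon|S|=k+1}m_S\leq an\varepsilon^k.
   \]
\end{lemma}

Condition on $(N_S)_{|S|\geq2}$. The nodes counted by these variables detect the origin at no more than
\[
   R=\sum_{|S|\geq2}|S|N_S
\]
of the $n$ inspection times. All inspection times lie in $[0,t]$, so if $\tisol>t$, then each
remaining index $j$ must have $N_{\{j\}}\geq1$. By independence, this has conditional probability at
most $p^{n-R}$. A Poisson variable $N$ of mean $\mu$ satisfies $\E{z^N}=e^{\mu(z-1)}$, and therefore
\begin{equation}\label{eq:main}
\begin{split}
   \pr{\tisol>t}\leq\E{p^{n-R}}
   &=p^n\exp\bigg(\sum_{|S|\geq2}\mu_S\big(p^{-|S|}-1\big)\bigg)\\
   &\leq p^n\exp\bigg(\frac{an}{p}\sum_{k\geq1}\Big(\frac{\varepsilon}{p}\Big)^k\bigg),
\end{split}
\end{equation}
where the last step uses $\mu_S\leq m_S$ and Lemma~\ref{lem:patterns}.

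Now take $h=A\Psi_d(t)$, with a constant $A\geq1$ so large that $\varepsilon=3v/A$ satisfies
\[
   \varepsilon\leq\frac p2\qquad\text{and}\qquad\frac{2a\varepsilon}{p^2}\leq\frac{1-p}{2}.
\]
The last exponent in~\eqref{eq:main} is then at most $2an\varepsilon/p^2\leq(1-p)n/2$. Since
$p^n\leq e^{-(1-p)n}$ and $n\geq t/h$, we conclude that
\[
   \pr{\tisol>t}\leq e^{-(1-p)n/2}\leq\exp\left(-\frac{1-p}{2A}\cdot\frac{t}{\Psi_d(t)}\right).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:patterns}}]
The density of $\xi(s)$ is bounded by $s^{-d/2}$, so $\pr{y+\xi(s)\in B}\leq vs^{-d/2}$ for all
$y\in\R^d$ and $s>0$. If $S$ has least element $j$ and successive gaps $g_1,\ldots,g_k$, then the
Markov property gives
\[
   m_S\leq m_{\{j\}}\prod_{\ell=1}^k v(g_\ell h)^{-d/2}=a\prod_{\ell=1}^k v(g_\ell h)^{-d/2}.
\]
Summing over $j\in I$ and $g_1,\ldots,g_k\in\{1,\ldots,n-1\}$ yields
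\[
   \sum_{|S|=k+1}m_S\leq an\bigg(v\sum_{g=1}^{n-1}(gh)^{-d/2}\bigg)^k.
\]
Since $n-1\leq t/h$ and $h\geq1$, the sum over $g$ is at most $2\sqrt t/h$ for $d=1$, at most
$(1+\log t)/h$ for $d=2$, and at most $h^{-1}\sum_{g\geq1}g^{-3/2}\leq3/h$ for $d\geq3$. As
$t\geq e$, each of these is at most $3\Psi_d(t)/h$.
\end{proof}

\begin{remark}
The shape and position of $B$ played no role. If at time $jh$ we inspect any deterministic Borel
set of volume at most $v$, then $m_{\{j\}}\leq a$ and the rest of the argument is unchanged.
Theorem~\ref{thm:upper} thus holds, with the same constant, for a target that moves independently
of the nodes and their paths: just condition on its positions at the inspection times.
In~\cite{PSS}, the bound for moving targets requires a rearrangement inequality.
\end{remark}

\section{Improved upper bound in $d=1,2$}\label{sec:improved}

Here we keep the spacing $h$ constant. Once the positions of the nodes at the even inspections
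are known, the odd inspections become independent. To pass all of them with appreciable
probability, the number of nodes in $B$ has to average at least a constant times $\log\Psi_d(t)$.
Lemma~\ref{lem:patterns} shows how unlikely that is.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:improved}}]
We use the notation of Section~\ref{sec:upper} with $h=\max\{1,4v^2\}$, and write $\Psi=\Psi_d(t)$,
which tends to infinity with $t$. Let $M_j$ be the number of nodes in $B$ at time $jh$, and let
$J$ be the set of odd $j\in I$. For large $t$ we have $|J|\geq n/3$.

Let $\F$ be the $\sigma$-field generated by the positions of the labelled nodes at times
$0,2h,4h,\ldots$. Given $\F$, the positions $X_i+\xi_i(jh)$, over all $i$ and all $j\in J$, are
midpoints of independent Brownian bridges of duration $2h$. Each is Gaussian with variance $h/2$
in every coordinate, so it lies in $B$ with conditional probability
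$q_{ij}\leq v(\pi h)^{-d/2}\leq1/2$. Because $1-q\geq4^{-q}$ on $[0,1/2]$,
\[
   \prcond{M_j=0}{\F}=\prod_i(1-q_{ij})\geq4^{-Y_j},
   \qquad\text{where }Y_j=\sum_iq_{ij}=\E{M_j\mid\F}.
\]
Put $Y=\sum_{j\in J}Y_j$. Conditional independence and the convexity of $y\mapsto4^{-y}$ give
\[
   \prcond{M_j\geq1\text{ for all }j\in J}{\F}
   \leq\exp\bigg(-\sum_{j\in J}4^{-Y_j}\bigg)\leq\exp\left(-|J|4^{-Y/|J|}\right).
\]
With $\rho=\log_4\sqrt\Psi$, it follows that
\begin{equation}\label{eq:split}
   \pr{\tisol>t}\leq\exp\left(-\frac{n}{3\sqrt\Psi}\right)+\pr{Y>\rho|J|}.
\end{equation}

To bound the last term, let $z=1/(2\varepsilon)=h/(6v\Psi)$ and
$M=\sum_{j\in I}M_j=\sum_{S\neq\emptyset}|S|N_S$. Note that $Y\leq\E{M\mid\F}$ and
$m_U=\sum_{S\supseteq U}\mu_S$. We apply, in this order, Jensen's inequality, the Poisson generating
function, the expansion $(1+z)^{|S|}=\sum_{U\subseteq S}z^{|U|}$ and Lemma~\ref{lem:patterns}:
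\begin{align*}
   \log\E{(1+z)^Y}\leq\log\E{(1+z)^M}
   &=\sum_{S\neq\emptyset}\mu_S\big((1+z)^{|S|}-1\big)\\
   &=\sum_{U\neq\emptyset}z^{|U|}m_U\leq anz\sum_{k\geq0}(z\varepsilon)^k=2anz.
\end{align*}
For large $t$ we have $\log(1+z)\geq z/2$ and $\rho\geq24a$. Markov's inequality then gives
\[
   \pr{Y>\rho|J|}\leq\exp\left(2anz-\frac{\rho nz}{6}\right)
   \leq\exp\left(-\frac{\rho nz}{12}\right)\leq\exp\left(-\frac{\rho t}{72v\Psi}\right).
\]
Finally, $\rho$ is a constant multiple of $\log\Psi$, and
$n/\sqrt\Psi\geq t/(h\sqrt\Psi)\geq t\log\Psi/(h\Psi)$. Both terms in~\eqref{eq:split} are therefore
at most $\exp(-c't\log\Psi/\Psi)$ for some $c'>0$, and the theorem follows with $c=c'/2$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:questions}

The model goes back to van den Berg, Meester and White~\cite{BMW}, and the closest earlier work
is~\cite{PSS}. There too, the scale $\Psi_d(t)$ bounds the expected time that a single node spends
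in $B$. Lemma~\ref{lem:patterns} is a discrete form of the computation behind Kac's moment formula
(see Fitzsimmons and Pitman~\cite{FP}), and summing it as a geometric series is the idea of
Khas'minskii's lemma~\cite{Kh}. Large deviations for the total occupation time of a Poisson system
were obtained by Cox and Griffeath~\cite{CG} for random walks and by Deuschel and Wang~\cite{DW} for
Brownian motions. The bound on $\E{(1+z)^M}$ above is an elementary estimate of that kind.

Such an estimate alone yields Theorem~\ref{thm:upper} only for small $\lambda$, since for
$a\geq1$ the expected total occupation time is already at least $t$. The iteration in~\cite{PSS}
serves to reduce to small intensity. In~\eqref{eq:main} we avoid it by letting the nodes seen
once enter through the probability $p$, which is less than $1$ for every $\lambda$, rather than
through the mean $a$.

The \emph{detection time} $\tdet$, at which a node first enters $B$, has a tail of the form
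\begin{equation}\label{eq:det}
   \exp\left(-c_d\frac{t}{\Psi_d(t)}(1+o(1))\right);
\end{equation}
see~\cite{PSSS} and the references there. Peres, Sousi and Stauffer~\cite[Section~5]{PSS} asked
whether the tail of $\tisol$ has this form too, for some constant. By Theorem~\ref{thm:improved}, it
does not when $d=1,2$. They also asked this about the first time $\tnonperc$ at which the origin is
outside the infinite component of the supercritical mobile geometric graph. Since
$\tnonperc\leq\tisol$, the answer for $d=2$ is again negative.

For $d=1$, Theorem~\ref{thm:improved} and the lower bound~\cite[Theorem~1.2]{PSS} together give
\[
   c\sqrt t\log t\leq-\log\pr{\tisol>t}\leq C\sqrt t\log t\log\log t
\]
for all large $t$.

{\bf Question.} What is the exact order of $-\log\pr{\tisol>t}$ for $d=1$? Is it
$t\log\log t/\log t$ for $d=2$?

\end{document}
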